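\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rem}{\medskip\noindent{\bf Remark:\hspace{0.5em}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cx}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Hyperbolic secants and totally positive functions yield irregular Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(t)=(e^{\alpha t}+e^{-\beta t})^{-1}$ with $\re\alpha,\re\beta>0$, and let
$\Lambda,\Omega\subset\R$ be separated. We prove that the time-frequency shifts of $g$ along
$\Lambda\times\Omega$ form a frame exactly when $D^-(\Lambda)D^-(\Omega)>1$, and a Riesz
sequence exactly when $D^+(\Lambda)D^+(\Omega)<1$. For $\Omega=b\Z$ we prove the frame
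criterion for every totally positive window that is not of finite type. The product structure
cannot be dropped: there are lattices of every density on which the hyperbolic secant fails to
generate a frame. This disproves a conjecture of Baranov and Belov.
\end{abstract}

\noindent{\em AMS Subject Classification:} 42C15, 30H20, 15B48, 94A20.

\noindent{\em Key words:} Gabor frame, hyperbolic secant, Beurling density, Fock space,
totally positive function.

\section{Introduction and results}\label{s:1}

For $g\in L^2(\R)$ and a discrete set $S\subset\R^2$, the Gabor system $(g,S)$ is the family
\[
g_{x,y}(t)=e^{2\pi iyt}g(t-x),\qquad (x,y)\in S.
\]
It is a frame if $\sum_S|\langle f,g_{x,y}\rangle|^2\asymp\|f\|^2$ for $f\in L^2(\R)$, and a
Riesz sequence if $\|\sum_S d_{x,y}g_{x,y}\|\asymp\|d\|_2$ for finitely supported $d$. The
sign $\asymp$ means that the ratio lies between two positive constants. A set $S\subset\R^d$ is
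separated if the distances between its points have a positive lower bound. Its Beurling
densities are
\[
D^-(S)=\lim_{r\to\infty}\inf_x\frac{\#(S\cap(x+[0,r)^d))}{r^d},\qquad
D^+(S)=\lim_{r\to\infty}\sup_x\frac{\#(S\cap(x+[0,r)^d))}{r^d}.
\]
Thus $D^\pm(\Lambda\times\Omega)=D^\pm(\Lambda)D^\pm(\Omega)$ for separated
$\Lambda,\Omega\subset\R$. Background on Gabor systems can be found in~\cite{Gro01}.

If $g$ is a Schwartz function, a frame must have $D^-(S)>1$ and a Riesz sequence must have
$D^+(S)<1$, see~\cite{AFK,GOR}. This gives the ``only if'' parts of
Theorems~\ref{th:prod} and~\ref{th:tp} below. For the Gaussian and separated $S$ these
conditions are also sufficient~\cite{Lyu,Seip,SW}.

Janssen and Strohmer~\cite{JS} proved that the hyperbolic secant generates a frame on
$a\Z\times b\Z$ whenever $ab<1$. Gr\"ochenig, Romero and St\"ockler~\cite{GRS20} replaced
$a\Z$ by any separated $\Lambda$ with $D^-(\Lambda)>b$. Baranov and Belov~\cite{BB} extended
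this to the windows of {\em secant type},
\begin{equation}\label{e:g}
g(t)=\frac1{e^{\alpha t}+e^{-\beta t}},\qquad \re\alpha>0,\quad\re\beta>0,
\end{equation}
and conjectured that for these windows every separated $S\subset\R^2$ with $D^-(S)>1$ gives a
frame. Related windows are treated in~\cite{UZ}. In all these frame criteria one factor of $S$
is an arithmetic progression. For two irregular factors, Gagnaire~\cite{Gag} gives explicit
frame bounds when one factor has small gaps, and for the Cauchy kernel there is a complete
description~\cite{BKL}. Our main result settles the case of product sets for the
windows~\eqref{e:g}.

\begin{theorem}\label{th:prod}
Let $g$ be of secant type and let $\Lambda,\Omega\subset\R$ be separated. Then
$(g,\Lambda\times\Omega)$ is a frame if and only if $D^-(\Lambda)D^-(\Omega)>1$. It is a Riesz
sequence if and only if $D^+(\Lambda)D^+(\Omega)<1$.
\end{theorem}

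The proof consists of (i) expressing the shifts of $g$ along $\Lambda$ in terms of weighted
exponentials, (ii) passing by a Laplace transform to a Fock space whose weight is built from
$\Lambda$, and (iii) applying the density theorems for such spaces. Step (i) takes the place
of the theta function identity of~\cite{JS}.

The theorem of~\cite{JS} has also been extended in a second direction. A nonzero
$g\in L^1(\R)$ is {\em totally positive} if $\det(g(x_i-y_j))\ge0$ for all $x_1<\dots<x_n$ and
$y_1<\dots<y_n$. By Schoenberg's theorem~\cite{Sch}, those with integral one are the functions
for which, near the imaginary axis,
\begin{equation}\label{e:sch}
\mathcal Lg(s):=\int_\R g(t)e^{-st}\,dt=e^{\kappa s^2-\delta s}\prod_j\frac{e^{\delta_js}}{1+\delta_js},
\end{equation}
where $\kappa\ge0$, $\delta\in\R$, $\delta_j\in\R\setminus\{0\}$ and
$0<\kappa+\sum\delta_j^2<\infty$. One says that $g$ is of {\em finite type} if $\kappa=0$ and
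the product is finite. All other totally positive functions, among them the hyperbolic secant,
are Schwartz functions. Following~\cite{GS,GRS18,Gro23}, de Dios Pont, Gr\"ochenig, Liehr,
Shafkulovska and Taylor~\cite{DGLST} proved that every continuous totally positive function
generates a frame on $a\Z\times b\Z$ when $ab<1$. For sets $\Lambda\times b\Z$, the density
criterion was proved in~\cite{GRS18} when $\kappa>0$ and the product is finite. We prove it for
all windows that are not of finite type.

\begin{theorem}\label{th:tp}
Let $g$ be totally positive and not of finite type, let $b>0$, and let $\Lambda\subset\R$ be
separated. Then $(g,\Lambda\times b\Z)$ is a frame if and only if $D^-(\Lambda)>b$.
\end{theorem}

Finite type has to be excluded, since there a single long gap in $\Lambda$ destroys the frame
property; see the end of Section~\ref{s:4}, and~\cite{BS} for the exact criterion in the case
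of $e^{-|t|}$. Our last theorem shows that Theorem~\ref{th:prod} extends neither to all
lattices nor to all windows of Theorem~\ref{th:tp}.

\begin{theorem}\label{th:no}
\begin{itemize}
\item[(a)] Let $g(t)=1/\cosh\pi t$. For no $a>0$ does the lattice
$\{(na,\,m\sqrt7-na):n,m\in\Z\}$, which has density $1/(a\sqrt7)$, give a frame.
\item[(b)] For every $g$ of secant type there are separated sets $S$ of arbitrarily large lower
density for which $(g,S)$ is incomplete.
\item[(c)] There are a totally positive $g$, not of finite type, and a separated $\Omega$ with
$D^-(\Omega)=4/3$ such that $(g,\Z\times\Omega)$ is not a frame.
\end{itemize}
\end{theorem}

So for every window~\eqref{e:g} the conjecture of~\cite{BB} is true for product sets and false
in general. Some non-rectangular lattices do give frames for the hyperbolic secant, even tight
ones~\cite{Gab}; we do not determine all of them.

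Section~\ref{s:2} proves Theorem~\ref{th:prod}, apart from step (i), which is carried out in
Section~\ref{s:3}. Section~\ref{s:4} proves Theorem~\ref{th:tp} by an independent, mainly
real-variable argument, and Section~\ref{s:5} contains the counterexamples. The letters $C,c$
denote positive constants that may change from line to line.

\section{Proof of the main result}\label{s:2}

We have to prove that the two density conditions of Theorem~\ref{th:prod} are sufficient. A
dilation preserves the class~\eqref{e:g} and the products of densities, so we may assume that
$\gamma:=\alpha+\beta$ has real part $1$. Then
\[
g(t)=\frac{e^{\beta t}}{1+e^{\gamma t}},\qquad \sigma:=\re\beta\in(0,1).
\]
We may also assume that $\Lambda$ meets every sufficiently long interval. In the frame case
this is automatic. In the other case we add to $\Lambda$ those points of $T\Z$ that have
distance at least $1$ from it; for large $T$ the inequality $D^+(\Lambda)D^+(\Omega)<1$
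persists. Write $\Lambda=\{\lambda_k\}_{k\in\Z}$ with $\lambda_{-1}<0\le\lambda_0$ and
$0<\eta\le\lambda_{k+1}-\lambda_k\le L$.

Define a convex function and its Legendre transform by
\[
\varphi(t)=\sum_{k\ge0}(t-\lambda_k)_++\sum_{k<0}(\lambda_k-t)_+,\qquad
\varphi^*(x)=\max_t\,(xt-\varphi(t)).
\]
Since $\varphi'=n$ on $(\lambda_{n-1},\lambda_n)$, we have
\begin{equation}\label{e:leg}
\varphi^*(x)=x\lambda_n-\varphi(\lambda_n),\qquad n\le x\le n+1.
\end{equation}
For $z\in\Cx$ put $e_z(t)=\exp(zt-\varphi(t)-\varphi^*(\re z))$. In Section~\ref{s:3} we
construct a function $\Theta$ with $|\Theta|\asymp1$ on $\R$, and bounded operators $U,V$ on
$\ell^2(\Z)$ with $UV=I$, such that in $L^2(\R)$
\begin{equation}\label{e:key}
\Theta\,g(\cdot-\lambda_k)=\sum_nU_{kn}\,e_{\beta+n\gamma},\qquad
e_{\beta+n\gamma}=\sum_kV_{nk}\,\Theta\,g(\cdot-\lambda_k).
\end{equation}
Take this for granted, multiply by $e^{2\pi iyt}$ with $y\in\Omega$, and let
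\[
Z=\{\beta+n\gamma+2\pi iy:\ n\in\Z,\ y\in\Omega\}.
\]
This is a separated subset of $\Cx$. As $U,V$ are bounded and do not depend on $y$, we get
\[
\sum_{k,y}|\langle f,\Theta g_{\lambda_k,y}\rangle|^2\asymp\sum_{z\in Z}|\langle f,e_z\rangle|^2 .
\]
Moreover, $\sum d_{k,y}\Theta g_{\lambda_k,y}$ is the combination of the $e_z$ with
coefficients $U^Td_{\cdot,y}$, and $U^T$ is bounded below because $V^TU^T=I$. Multiplication
by $\Theta$ is an isomorphism of $L^2(\R)$. It is therefore enough to show that
$(e_z)_{z\in Z}$ is a frame, respectively a Riesz sequence.

Let $\mathcal F$ be the space of entire functions with
$\iint|F(x+iy)|^2e^{-2\varphi^*(x)}dx\,dy<\infty$. We claim that
\[
f\mapsto F,\qquad F(z)=\int_\R f(t)e^{zt-\varphi(t)}\,dt,
\]
is an isomorphism of $L^2(\R)$ onto $\mathcal F$. By Plancherel's theorem in $y$,
\begin{equation}\label{e:pl}
\|F\|_{\mathcal F}^2=2\pi\int_\R|f(t)|^2\Big(\int_\R e^{2(xt-\varphi(t)-\varphi^*(x))}dx\Big)dt.
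\end{equation}
For $t\in[\lambda_{n-1},\lambda_n]$, the function $x\mapsto xt-\varphi(t)-\varphi^*(x)$ attains
its maximum $0$ at $x=n$. On $(j,j+1)$ it has slope $t-\lambda_j$, of modulus between
$\eta(|j-n|-1)$ and $L(|j-n|+1)$. So the inner integral in~\eqref{e:pl} is $\asymp1$.
Conversely, let $F\in\mathcal F$. By the mean value inequality, $\int|F(x+iy)|^2dy$ is locally
bounded in $x$. The Paley--Wiener theorem for strips gives $F(z)=\int v(t)e^{zt}dt$ with
$v(t)e^{xt}\in L^2(\R)$ for all $x$, and~\eqref{e:pl} shows that $f=ve^{\varphi}\in L^2(\R)$.
This proves the claim.

Since $\langle e_z,\bar f\rangle=F(z)e^{-\varphi^*(\re z)}$, we must show that the restriction
map
\[
\mathcal F\to\ell^2(Z),\qquad F\mapsto\big(F(z)e^{-\varphi^*(\re z)}\big)_{z\in Z},
\]
is bounded, and that it is bounded below in the first case and surjective in the second. We use
the following theorem of Berndtsson and Ortega-Cerd\`a~\cite{BO}, see also~\cite{OS}. {\em Let
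$\psi$ be smooth on $\Cx$ with $\Delta\psi=\psi_{xx}+\psi_{yy}\asymp1$, and let $Z$ be
separated. Then $F\mapsto(Fe^{-\psi})|_Z$ is bounded from the space of entire functions with
$Fe^{-\psi}\in L^2(\Cx)$ to $\ell^2(Z)$. If, for some $\epsilon>0$ and all sufficiently large
discs $D$, the ratio
\begin{equation}\label{e:ratio}
2\pi\,\#(Z\cap D)\Big/\iint_D\Delta\psi
\end{equation}
is at least $1+\epsilon$, the map is bounded below. If the ratio is at most $1-\epsilon$, the
map is surjective.}

Let $\chi$ be a smooth even probability density that is supported in $[-1,1]$ and positive on
$(-1,1)$, and put $\psi(x+iy)=(\varphi^**\chi)(x)$. By~\eqref{e:leg}, $(\varphi^*)''$ consists
of masses $\lambda_n-\lambda_{n-1}\in[\eta,L]$ at the integers $n$. Hence
\[
\Delta\psi\asymp1,\qquad \psi=\varphi^*(x)+O(1),\qquad \psi_x=\lambda_{\lfloor x\rfloor}+O(1).
\]
In particular $\psi$ defines the space $\mathcal F$, with an equivalent norm.

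In the frame case choose $0<d<D^-(\Lambda)$ and $0<d'<D^-(\Omega)$ with $dd'>1$. Then
$\lambda_{n+j}-\lambda_n\le j/d+C$ for all $n$ and all $j\ge0$. Let $D$ have radius $r$.
Integrating $\psi_{xx}$ along horizontal chords, and counting the points of $Z$ on the vertical
chords $\re z=n+\sigma$, we obtain, uniformly in the centre,
\[
\iint_D\Delta\psi\le\frac{\pi r^2}{d}+O(r),\qquad
\#(Z\cap D)\ge\frac{d'}{2\pi}\,\pi r^2-O(r).
\]
So the ratio~\eqref{e:ratio} is at least $dd'-o(1)$. In the other case choose $d>D^+(\Lambda)$
and $d'>D^+(\Omega)$ with $dd'<1$. The same count, with the inequalities reversed, shows that
the ratio is at most $dd'+o(1)$. This proves Theorem~\ref{th:prod}.

\section{Expressing the shifts of $g$ in terms of exponentials}\label{s:3}

We keep the notation of Section~\ref{s:2}. Put $w_k=-e^{\gamma\lambda_k}$ and
\[
P(w)=\prod_{k\ge0}\Big(1-\frac w{w_k}\Big)\prod_{k<0}\Big(1-\frac{w_k}w\Big),\qquad
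\Theta(t)=P(e^{\gamma t})e^{-\varphi(t)}.
\]
The function $P$ is holomorphic in $\Cx\setminus\{0\}$, with simple zeros $w_k$. When $\Lambda$
is an arithmetic progression, $P$ is a theta function. In that case the substitution
$w=e^{\gamma t}$ and the multiplication by $P$ are used in~\cite{BB}.

\begin{theorem}\label{th:key}
We have $|\Theta|\asymp1$ on $\R$, and~\eqref{e:key} holds with matrices satisfying $UV=I$ and
\[
|U_{kn}|+|V_{nk}|\le Ce^{-\epsilon|\lambda_k-\lambda_n|},\qquad \epsilon=\min(\sigma,1-\sigma).
\]
In particular $U$ and $V$ are bounded on $\ell^2(\Z)$.
\end{theorem}

\begin{proof}
Let $|w|=e^t$. Let $\zeta_k=w/w_k$ if $t\le\lambda_k$, and $\zeta_k=w_k/w$ otherwise. Then
\[
|\zeta_k|=e^{-|t-\lambda_k|},\quad |1-w/w_k|=e^{(t-\lambda_k)_+}|1-\zeta_k|,\quad
|P(w)|=e^{\varphi(t)}\prod_k|1-\zeta_k|.
\]
Since $\Lambda$ is separated, it follows that
\begin{equation}\label{e:P}
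\Big|\frac{P(w)}{1-w/w_k}\Big|\le Ce^{\varphi(t)-(t-\lambda_k)_+},\qquad
|w_kP'(w_k)|\asymp e^{\varphi(\lambda_k)},
\end{equation}
and that $|P(w)|\asymp e^{\varphi(t)}$ when $\dist(t,\Lambda)\ge\eta/2$. For $w=e^{\gamma t}$ we
have $\zeta_k=-e^{-\gamma|t-\lambda_k|}$, and $\inf_{s\ge0}|1+e^{-\gamma s}|>0$. Hence
$|\Theta|\asymp1$. From the slopes of $\varphi$ and~\eqref{e:leg} we also get
\begin{equation}\label{e:loc}
|e_{\beta+n\gamma}(t)|=e^{(n+\sigma)t-\varphi(t)-\varphi^*(n+\sigma)}\le e^{-\epsilon|t-\lambda_n|}.
\end{equation}

Expand $P(w)/(1-w/w_k)=\sum_np_{kn}w^n$ in $\Cx\setminus\{0\}$. As
\begin{equation}\label{e:gk}
g(t-\lambda_k)=\frac{e^{\beta(t-\lambda_k)}}{1-w/w_k},\qquad w=e^{\gamma t},
\end{equation}
the first identity in~\eqref{e:key} holds pointwise with
$U_{kn}=p_{kn}e^{-\beta\lambda_k+\varphi^*(n+\sigma)}$. Cauchy's estimate on the circle
$|w|=e^{\lambda_n}$, together with~\eqref{e:P} and~\eqref{e:leg}, gives
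\[
|U_{kn}|\le Ce^{\sigma(\lambda_n-\lambda_k)-(\lambda_n-\lambda_k)_+}
\le Ce^{-\epsilon|\lambda_n-\lambda_k|}.
\]

Next, $w^n/P(w)$ tends to zero uniformly on the circles
$\log|w|=(\lambda_j+\lambda_{j+1})/2$ as $j\to\pm\infty$, because $\varphi(t)/|t|\to\infty$.
The residue theorem on the annuli between these circles yields
\[
\frac{w^n}{P(w)}=-\sum_k\frac{w_k^n}{w_kP'(w_k)}\,\frac1{1-w/w_k}.
\]
By~\eqref{e:gk} this is the second identity in~\eqref{e:key}, with
\[
V_{nk}=-\frac{w_k^n\,e^{\beta\lambda_k-\varphi^*(n+\sigma)}}{w_kP'(w_k)},\qquad
|V_{nk}|\asymp|e_{\beta+n\gamma}(\lambda_k)|\le e^{-\epsilon|\lambda_k-\lambda_n|}.
\]
These bounds and~\eqref{e:loc} show that both series in~\eqref{e:key} converge absolutely in
$L^2(\R)$, and Schur's test shows that $U,V$ are bounded.

Finally fix $k$, and let $d\in\ell^1(\Z)$ be the $k$-th row of $UV-I$. By~\eqref{e:key}
and~\eqref{e:gk}, the function $\sum_ld_le^{-\beta\lambda_l}/(1-w/w_l)$, which is meromorphic
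in $\Cx\setminus\{0\}$, vanishes on the curve $w=e^{\gamma t}$. So it vanishes identically, and
its residues give $d=0$.
\end{proof}

\section{Totally positive windows}\label{s:4}

Let $V^\infty(g)$ be the space of all functions $\sum_kc_kg(\cdot-k)$ with $(c_k)$ bounded. We
use the following criterion from~\cite{GRS18}, Secs.~2--3. {\em Let $g$ be continuous with
$\sum_k\max_{[k,k+1]}|g|<\infty$, let $\hat g$ have no real zeros, and let $\Lambda$ be
separated. Then $(g,(-\Lambda)\times\Z)$ is a frame if and only if no nonzero
$F\in V^\infty(g)$ vanishes on a weak limit of translates of $\Lambda$.} Weak limits are taken
in Beurling's sense of local convergence of sets. They are separated and have lower density at
least $D^-(\Lambda)$. After a dilation to $b=1$, Theorem~\ref{th:tp} thus reduces to the
following statement.

\begin{theorem}\label{th:uni}
Let $g$ be totally positive and not of finite type. If $F\in V^\infty(g)$ vanishes on a
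separated set $\Lambda$ with $D^-(\Lambda)>1$, then $F=0$.
\end{theorem}

We shall show that the surplus of zeros makes $F$ extremely small on most unit intervals
(Lemma~\ref{l:few}), while $F$ cannot fall off steeply on both sides of any point
(Lemma~\ref{l:steep}). These two properties turn out to be incompatible.

We may assume that $F$ is real and that $g$ is given by~\eqref{e:sch}. After a reflection we
may also assume that $\kappa>0$ or that infinitely many $\delta_j$ are positive. This
assumption is what makes the first lemma work.

\begin{lemma}\label{l:det}
Let $0<\eta\le1$ and $Q>0$. There are $p\in\Z$ and $K>0$ such that, for every $n$ and all
$x_1,\dots,x_n$ with $x_{i+1}-x_i\ge\eta$ and $|x_i-i-p|\le Q$, the matrix
$(g(x_i-j))_{i,j=1}^n$ has an inverse of norm at most $e^{Kn}$ on $\ell^\infty$.
\end{lemma}

\begin{proof}
For increasing $n$-tuples write $D_h(x,y)=\det(h(x_i-y_j))$, and let $o=(1,\dots,n)$. The rows
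of our matrix have bounded $\ell^2$-norms. By Cramer's rule and Hadamard's inequality it is
enough to prove $D_g(x,o)\ge c^n$. We use the composition formula~\cite{Kar}
\[
D_{h_1*h_2}(x,y)=\int_{u_1<\dots<u_n}D_{h_2}(x,u)D_{h_1}(u,y)\,du.
\]
For totally positive factors the integrand is nonnegative, so restricting the domain gives a
lower bound. Let $\omega_a(t)=|a|^{-1}e^{-t/a}1_{\{t/a>0\}}$, so that
$\mathcal L\omega_a(s)=1/(1+as)$. For fixed $a\ne0$,
\begin{equation}\label{e:tri}
D_{\omega_a}(u,y)\ge c^n\quad\text{if }\ y_{i+1}-y_i\ge\eta/2\ \text{ and }\
0<(u_i-y_i)\sgn a<\eta/2\ \text{ for all }i,
\end{equation}
because the matrix is then triangular.

We first find a convolution factor $g_0$ of $g$ such that
\begin{equation}\label{e:g0}
D_{g_0}(u,o)\ge c^n\quad\text{if }\ u_{i+1}-u_i\ge3\eta/4\ \text{ and }\
1\le u_i-i\le2Q+4\ \text{ for all }i.
\end{equation}
If $\kappa>0$, take $g_0(t)=(4\pi\kappa)^{-1/2}e^{-t^2/4\kappa}$. Vandermonde's formula gives
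\[
D_{g_0}(u,o)=\prod_ig_0(u_i-i)\prod_{i<j}\big(1-e^{-(u_j-u_i)/2\kappa}\big)\ge c^n.
\]
If $\kappa=0$, fix an integer $m>2(2Q+5)/\eta$, and let $g_0$ be the convolution of $m$ factors
$\omega_{\delta_j}$ with $\delta_j>0$. In the iterated composition formula, keep the $i$-th
entry of the $l$-th intermediate tuple within $1/(4m)$ of $i+(l/m)(u_i-i)$. Then all tuples
have gaps at least $\eta/2$, and all steps lie in $(0,\eta/2)$. So~\eqref{e:tri}
gives~\eqref{e:g0}.

Put $\rho=\eta/16$. By~\eqref{e:sch} we can write
\[
g(t)=(g_0*\omega_{a_1}*\dots*\omega_{a_r}*h)(t-\tau),
\]
where $h$ corresponds to a tail of the product. (If the product is finite, $h$ is omitted and
$v=x'$ below.) The probability density $h$ has mean zero, and we choose the tail so that its
variance is small enough to ensure $\int_{-\rho}^\rho h\ge3/4$. Choose $p$ with
$Q+2\le p-\tau<Q+3$, and put $x_i'=x_i-\tau$. Then $2\le x_i'-i\le2Q+3$, and
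\begin{equation}\label{e:tail}
\int_{\|v-x'\|_\infty<\rho}D_h(x',v)\,dv
=\det\Big(\int_{|t-x_j'|<\rho}h(x_i'-t)\,dt\Big)\ge2^{-n}.
\end{equation}
Indeed, the determinant is nonnegative, the diagonal entries are at least $3/4$, and the other
entries of each row sum to at most $1/4$.

In the composition formula for $D_g(x,o)$, restrict $v$ as in~\eqref{e:tail}. Restrict the
steps belonging to each $\omega_{a_l}$ to have the sign of $a_l$ and length less than $\rho/r$.
All tuples involved then stay within $\eta/8$ of $x'$. Hence~\eqref{e:g0}, \eqref{e:tri}
and~\eqref{e:tail} apply and give $D_g(x,o)\ge c^n$.
\end{proof}

The next lemma replaces $g$ by a generator that decays faster than any exponential. For finite
type this is the passage to exponential B-splines used in~\cite{KS}.

\begin{lemma}\label{l:B}
There is a real sequence $(\varepsilon_l)$, invertible under convolution in $\ell^1(\Z)$, such
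that, with $B=\sum_l\varepsilon_lg(\cdot-l)$,
\begin{equation}\label{e:dec}
|\varepsilon_l|\le Ce^{-c|l|^{3/2}},\qquad |B(t)|\le Ce^{-c|t|^{3/2}}.
\end{equation}
Every $F\in V^\infty(g)$ has the form $\sum_kd_kB(\cdot-k)$ with $d$ bounded, and for each
$M>0$
\begin{equation}\label{e:dual}
|d_k|\le C_M\sup_t|F(t)|e^{-M|t-k|}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z_j=(1+\delta_js)/|\delta_j|$ and define
\[
E(s)=\sum_l\varepsilon_le^{-ls}:=\prod_j(1-e^{-z_j}).
\]
This is an entire $2\pi i$-periodic function without zeros on the imaginary axis. So
$\varepsilon$ is invertible by Wiener's lemma, which gives the representation of $F$. The
function $\mathcal LB=E\cdot\mathcal Lg$ extends to an entire function, whose zeros are the
points $-1/\delta_j+2\pi im$ with $m\in\Z\setminus\{0\}$.

Let $s=x+iy$. The indices with $|\delta_jx|\le1/2$ contribute at most
$\prod_j(1+e^{-1/(2|\delta_j|)})<\infty$ to $|E|$, and at most $\exp(x^2\sum\delta_j^2)$ to
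$|\mathcal Lg|$. There are at most $Cx^2$ other indices. For each of them $\re z_j\ge-|x|$ and
$1/|\delta_j|<2|x|$, so that
\[
|1-e^{-z_j}|\le2e^{|x|},\qquad
\Big|e^{\delta_js}\,\frac{1-e^{-z_j}}{1+\delta_js}\Big|\le2|x|e^{C|x|}.
\]
Decay in $y$ is supplied by the Gaussian factor, or else by two fixed factors of the second
kind, each of which is $O(e^{C|x|}/(1+|y|))$. Altogether
\[
|E(s)|+(1+y^2)|\mathcal LB(s)|\le Ce^{C|x|^3}.
\]
Inversion along $\re s=x$ gives $|B(t)|\le Ce^{xt+C|x|^3}$ for every $x$, and similarly for
$\varepsilon_l$. Minimizing over $x$ yields~\eqref{e:dec}.

For $0\le t\le1$ let $Z_t(s)=\sum_kB(t+k)e^{-ks}$. Then
$\int_0^1Z_t(s)e^{-ts}dt=\mathcal LB(s)$. Since $\mathcal LB$ does not vanish on any whole
coset $s_0+2\pi i\Z$, the functions $Z_t$ have no common zero. Consider the Banach algebra of
series $\sum a_ke^{-ks}$ with $\sum|a_k|e^{M|k|}<\infty$. Its characters are the evaluations at
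the points with $|\re s|\le M$, so the $Z_t$ generate the unit ideal. Thus there are finitely
many points $t_i$ and coefficient sequences $a^{(i)}$ from this algebra such that
$\sum_ia^{(i)}*B(t_i+\cdot)$ is the unit sequence on $\Z$. Convolving with $d$ gives
$d=\sum_ia^{(i)}*F(t_i+\cdot)$, and~\eqref{e:dual} follows.
\end{proof}

From now on $F$ and $\Lambda$ are as in Theorem~\ref{th:uni}, and
\[
A_k=\max_{[k,k+1]}|F|,\qquad k\in\Z.
\]
Fix an integer $N$ such that every {\em block} $[lN,(l+1)N)$ contains at least $N+1$ points of
$\Lambda$. Let $p,K$ be given by Lemma~\ref{l:det} for $Q=N+1$ and a separation constant $\eta$
of $\Lambda$. To a union of blocks $I=[n_0,n_0+n)$ we attach the index set
\[
J=\{n_0-p+1,\dots,n_0-p+n\}.
\]
Suppose that $X=\{x_1<\dots<x_n\}\subset\Lambda$ satisfies $|x_i-n_0-i|\le N+1$, as it does
when $X$ has $N$ points in each block of $I$. Then Lemma~\ref{l:det} says that for all
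coefficients $c_k$
\begin{equation}\label{e:inv}
\max_{k\in J}|c_k|\le e^{Kn}\max_{x\in X}\Big|\sum_{k\in J}c_kg(x-k)\Big|.
\end{equation}

\begin{lemma}\label{l:few}
For each $H>0$, the number of integers $k\in[-R,R]$ with $A_k\ge e^{-HR}$ is $O(R^{2/3})$ as
$R\to\infty$.
\end{lemma}

\begin{proof}
Suppose there are $q_0$ such integers. Then there are $q\ge q_0/(3N+3)$ points
$y_1,\dots,y_q\in[-R,R+1]$ with $|F(y_i)|\ge e^{-HR}$, lying in distinct blocks whose indices
$l$ are congruent modulo $3$. Let $I$ be the union of the blocks that meet $[-R-2N,R+2N]$. Its
length $n$ is at most $3R$ for large $R$.

Choose $X\subset\Lambda$ with $N$ points in each block of $I$. For each $i$ we are free to take
instead $N+1$ points in the block preceding that of $y_i$, and $N-1$ points in the block
following it. This changes the number of points of $X$ to the left of $y_i$ by one. It does not
affect the other $y_j$, and it preserves $|x_j-n_0-j|\le N+1$. Let $t_1<\dots<t_{n+q}$ list
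$X\cup\{y_1,\dots,y_q\}$. We can thus arrange that $(-1)^jF(t_j)>0$ whenever $t_j$ is one of
the $y_i$.

By~\eqref{e:inv} there is a combination $G$ of the shifts $g(\cdot-k)$, $k\in J$, with
$G(t_j)=(-1)^j$ for $t_j\in X$ and $\|G\|_\infty\le Ce^{3KR}$. Put $\tau=e^{-(H+3K+1)R}$. Since
$F=0$ on $X$, we have for large $R$
\[
(-1)^j(F+\tau G)(t_j)\ge\tau,\qquad j=1,\dots,n+q.
\]
In $F=\sum d_kB(\cdot-k)$ discard the terms with $\dist(k,I)>r$, and then replace $B$ by
$\sum_{|l|\le r}\varepsilon_lg(\cdot-l)$. By~\eqref{e:dec} the error on $I$ is at most
$Ce^{-cr^{3/2}}$. This is less than $\tau$ if $r$ is a sufficiently large multiple of
$R^{2/3}$. After adding $\tau G$, we have a combination of at most $n+4r+1$ shifts of $g$ with
at least $n+q-1$ changes of sign. By the variation diminishing property of totally positive
kernels~\cite{Kar}, it has no more changes of sign than its coefficient sequence. Hence
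$q\le4r+1$.
\end{proof}

For $M>0$ we now introduce the envelope
\[
m(x)=\sup_{k\in\Z}A_ke^{-M|x-k|},\qquad x\in\R.
\]
It is essential that the exponent in the next lemma does not depend on $M$.

\begin{lemma}\label{l:steep}
For all $x<y$ we have $\max_{[x,y]}|F|\le C_Me^{4K(y-x)}\big(m(x)+m(y)\big)$.
\end{lemma}

\begin{proof}
Put $\mu=m(x)+m(y)$ and $F_0=\sum_{k\in[x,y]}d_kB(\cdot-k)$. By~\eqref{e:dual},
\[
|d_k|\le C_Mm(k)\le C_M\,\mu\,e^{M\dist(k,\{x,y\})}.
\]
If exactly one of $t,k$ lies in $[x,y]$, then $\dist(k,\{x,y\})\le|t-k|$. So~\eqref{e:dec}
gives $|F-F_0|\le C_M\mu$ on $[x,y]$, and $|F_0|\le C_M\mu$ outside $[x,y]$. In particular
$|F_0|\le C_M\mu$ on all of $\Lambda$.

We have $F_0=\sum c_k'g(\cdot-k)$ with $c'=\varepsilon*(d\,1_{[x,y]})$, and
$\|d\,1_{[x,y]}\|_\infty\le C\|c'\|_\infty$ because $\varepsilon$ is invertible. Let
$\ell=y-x+\ell_0$, with a large constant $\ell_0$. Choose $I$ of length $n\le4\ell$ such that
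$J$ contains all integers within distance $\ell$ of $[x,y]$. By~\eqref{e:dec} and
then~\eqref{e:inv},
\[
\sup_{k\notin J}|c_k'|\le Ce^{-c\ell^{3/2}}\|c'\|_\infty,\qquad
\max_{k\in J}|c_k'|\le e^{4K\ell}\big(C_M\mu+Ce^{-c\ell^{3/2}}\|c'\|_\infty\big).
\]
For large $\ell_0$ the coefficients of $\|c'\|_\infty$ on the right are at most $1/2$. Hence
$\|c'\|_\infty\le2C_Me^{4K\ell}\mu$. This bounds $F_0$, and therefore $F$ on $[x,y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
Suppose that $F\ne0$. Take $M=32K$ and $u=\log m$. The function $u$ is bounded above, and
locally it is the maximum of finitely many functions $\log A_k-M|x-k|$. So it is piecewise
linear with slopes $\pm M$. Each of its local maxima, which we call {\em peaks}, is at an
integer $k$ with $\log A_k=u(k)\ge u(0)-M|k|$. By Lemma~\ref{l:few} with $H=M+1$, there are
$O(R^{2/3})$ peaks in $[-R,R]$.

Call $[x,y]$ a {\em hill} if $x<y$ and $u\ge u(x)=u(y)$ on $[x,y]$. Its height is
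$h=\max_{[x,y]}u-u(x)$. The maximum is attained at a peak, so Lemma~\ref{l:steep}, applied to
$[x,y+1]$, gives $h\le4K(y-x+C_0)$ with a constant $C_0>0$. Consequently the quantity
\[
\Phi=y-x+C_0-2h/M
\]
satisfies
\begin{equation}\label{e:Phi}
y-x\le\tfrac43\Phi,\qquad 2h/M\le\tfrac13\Phi.
\end{equation}

We claim that $\Phi\le C_0q^{4/3}$ for a hill with $q$ peaks. If $q=1$, then $y-x=2h/M$ and
$\Phi=C_0$. If $q\ge2$, let $v$ be a point where $u$ is smallest between the first and the last
peak. Move $x$ and $y$ inwards until $u(x)=u(y)=u(v)$. Since the slopes are $\pm M$, this does
not change $\Phi$. Now $v$ divides the hill into two hills, which we number so that they have
$q_1\le q_2$ peaks. By~\eqref{e:Phi}, induction and convexity,
\begin{align*}
\Phi&=\Phi_1+\Phi_2-C_0+2\min(h_1,h_2)/M\le\tfrac43\Phi_1+\Phi_2\\
&\le C_0\big(\tfrac43q_1q_2^{1/3}+q_2^{4/3}\big)\le C_0(q_1+q_2)^{4/3}.
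\end{align*}
This proves the claim. It follows that non-overlapping hills in $[-R,R]$ have total length
$O\big((R^{2/3})^{4/3}\big)=O(R^{8/9})$.

Now let $v$ be a point where $u$ is smallest on $[-R,R]$. Suppose $v\le0$, and put
$w(x)=\min_{[x,R]}u$ for $v\le x\le R$. This function is nondecreasing and piecewise linear,
and it equals $u$ at $v$ and at $R$. The closures of the components of $\{u>w\}$ are hills, and
outside them $w'=M$ almost everywhere. Hence
\[
u(R)-u(v)\ge M(R-v)-O(R^{8/9}).
\]
Since $u(0)-u(v)\le-Mv$, we get $u(R)\ge u(0)+MR-O(R^{8/9})$. If $v\ge0$, the same bound holds
for $u(-R)$ by symmetry. For large $R$ this contradicts the fact that $u$ is bounded above.
\end{proof}

\rem By~\cite{GRS18}, Theorem~3.1, Theorem~\ref{th:uni} also shows that every separated set
with $D^-(\Lambda)>1$ is a sampling set for the shift-invariant spaces $V^p(g)$,
$1\le p\le\infty$. For continuous $g$ of finite type, the function $B$ defined in the proof of
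Lemma~\ref{l:B} is a finite convolution of compactly supported functions. It then vanishes on
separated sets of arbitrarily large density, so that the conclusions of Theorems~\ref{th:uni}
and~\ref{th:tp} fail.

\section{Dense sets that do not yield frames}\label{s:5}

In this section we prove Theorem~\ref{th:no}. We write
$\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}dt$.

\medskip\noindent{\bf (a)} We use an integral evaluated by Ramanujan~\cite{Ram}:
\begin{equation}\label{e:ram}
h(\xi):=\int_\R\frac{e^{\pi it^2-2\pi i\xi t}}{\cosh\pi t}\,dt
=\frac{e^{-\pi i/4}+ie^{-\pi i\xi^2}}{\cosh\pi\xi},\qquad\xi\in\R.
\end{equation}
To check it, call the integrand $q(t)$ and rotate the path to $e^{\pi i/4}\R$. Integrate the
identity
\[
q(t)-q(t+i)=(1+e^{2\pi\xi})q(t)-2e^{2\pi\xi}e^{\pi it^2-2\pi i\xi t-\pi t}
\]
along this line. The left side gives $2\pi i$ times the residue at $i/2$, which is
$2e^{\pi\xi-\pi i/4}$. The right side gives
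$(1+e^{2\pi\xi})h(\xi)-2ie^{\pi\xi-\pi i\xi^2}$, and~\eqref{e:ram} follows.

Thus $h(\xi)=0$ whenever $\xi$ is real and $\xi^2+\frac14\in2\Z$. For $\xi=\sqrt7(k+\frac12)$
we have $\xi^2+\frac14=7k(k+1)+2$. So $h$ vanishes on the whole progression
$\sqrt7(\Z+\frac12)$.

Multiplication by $e^{\pi it^2}$ followed by the Fourier transform is unitary, and it sends
$g_{x,y}$ to a unimodular multiple of $h_{x+y,-x}$. It therefore turns the system in~(a) into
$(h,\sqrt7\Z\times a\Z)$. If this were a frame, $\sum_m|h(\xi-m\sqrt7)|^2$ would have a positive
lower bound almost everywhere, see~\cite{Gro01}, Ch.~6. But this sum is continuous and vanishes
at $\xi=\sqrt7/2$.

\medskip\noindent{\bf (b)} Let $\gamma=\alpha+\beta$ and $s(t)=1/(1+e^{\gamma t})$. For
$x\ne0$,
\[
g(-t)g(t-x)=\frac{e^{-\beta x}}{1-e^{-\gamma x}}\big(s(t-x)-s(t)\big)
=-\frac{e^{-\beta x}}{1-e^{-\gamma x}}\int_0^xs'(t-v)\,dv.
\]
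As $s'\in L^1(\R)$, the integral $\int g(-t)g_{x,y}(t)\,dt$ is a multiple of
$\int_0^xe^{2\pi iyv}dv$. So it vanishes when $xy\in\Z\setminus\{0\}$. (For $\alpha=\beta>0$
these are the known zeros of the ambiguity function of the hyperbolic secant.) Hence
$\overline{g(-t)}$ is orthogonal to the system $(g,S)$, where
\[
S=\big\{\big(x,\ j\lceil|x|\rceil/x\big):\ x\in a\Z,\ |x|\ge1,\ j\in\Z\setminus\{0\}\big\}.
\]
Since $1\le\lceil|x|\rceil/|x|\le2$, this set is separated and $D^-(S)\ge1/(2a)$. Here $a>0$ is
arbitrary.

\medskip\noindent{\bf (c)} For $w>0$ define $g$ by
$\hat g(\xi)=e^{-w^2\xi^2}/(\xi^2+w^2)$. By~\eqref{e:sch}, $g$ is totally positive and not of
finite type. Being the convolution of a Gaussian and a two-sided exponential, it is strictly
positive. Let $F=\sum c_k\hat g(\cdot-k)$, with $c_k=1$ for $k\in3\Z$ and $c_k=-1/9$ otherwise.
This function is even and $3$-periodic. As $w\downarrow0$,
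\[
F(0)\to+\infty,\qquad F(1)\to-\infty,\qquad
F(3/2)\to\frac{\pi^2}9-\frac19\cdot\frac{8\pi^2}9>0.
\]
For small $w$ there are therefore zeros $\xi_1\in(0,1)$ and $\xi_2\in(1,\frac32)$. So the
nonzero function $F\in V^\infty(\hat g)$ vanishes on the symmetric set
$\Omega=\{\pm\xi_1,\pm\xi_2\}+3\Z$, which has density $4/3$. By the criterion quoted in
Section~\ref{s:4}, $(\hat g,\Omega\times\Z)$ is not a frame. Taking Fourier transforms, we see
that $(g,\Z\times\Omega)$ is not a frame either.

\end{document}
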